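\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{construction}[lemma]{Construction}

\newcommand{\cub}{\operatorname{cub}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\title{Constructing Latin Squares With Few Cuboctahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Latin squares of every large order $n$ with only $(4-\Omega(1))n^4$ cuboctahedra, whereas a random Latin square has $(4+o(1))n^4$. Random Latin squares are therefore not asymptotically the least associative ones. This answers a question of Kwan, Sah, Sawhney and Simkin.
\end{abstract}

\section{Introduction}

Counting small patterns in Latin squares has lately received considerable attention \cite{GL,KSSS}. For us, a {\em partial Latin square} of order $n$ is a set $P \subseteq X \times Y \times Z$ of (row, column, symbol) triples, where $|X|=|Y|=|Z|=n$, no two of which agree in two coordinates. Equivalently, it is a linear $3$-partite $3$-uniform hypergraph. It is a {\em Latin square} if $|P|=n^2$. A {\em cuboctahedron} in $P$ is a choice of rows $x_{ik}$, columns $y_{jk}$ and symbols $z_{ij}$ such that
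$$
e_{ijk} := (x_{ik},y_{jk},z_{ij}) \in P \qquad \text{for all } i,j,k \in \{1,2\}.
$$
In other words, it is a pair of labelled $2 \times 2$ subarrays, one for each $k$, which carry the same symbols in the same positions. Repetitions are allowed, and we call the cuboctahedron {\em degenerate} if two of its eight triples coincide. We write $\cub(P)$ for the number of cuboctahedra in $P$, and $c(n)$ for the minimum of $\cub(L)$ over all Latin squares $L$ of order $n$.

The interest in this count comes from algebra. A Latin square $L$ always satisfies $\cub(L) \leq n^5$, and by the classical quadrangle condition, equality holds exactly when $L$ is the multiplication table of a group, up to relabelling. Gowers and Long \cite{GL} showed that $\Omega(n^5)$ cuboctahedra already force a dense part of $L$ to resemble the table of a metric group. So $\cub(L)$ measures how associative $L$ is, and $c(n)$ measures how far from associative a Latin square can be.

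This end of the scale was studied by Kwan, Sah, Sawhney and Simkin \cite{KSSS}. They noted that every Latin square has $(3-o(1))n^4$ degenerate cuboctahedra, and proved that a random Latin square has $(4+o(1))n^4$ cuboctahedra with high probability. Hence
$$
(3-o(1))n^4 \leq c(n) \leq (4+o(1))n^4,
$$
and as far as we know neither bound has been improved since. They asked \cite[Section 1.3]{KSSS} whether there are any Latin squares with $(4-\Omega(1))n^4$ cuboctahedra. Here we show that there are.

\begin{theorem}\label{thm:main}
We have $c(n) \leq \left(4-2^{-8}+o(1)\right)n^4$. Moreover, for infinitely many $n$,
$$
c(n) \leq \left(4-(5/7)^8+o(1)\right)n^4 < 3.933\,n^4.
$$
\end{theorem}

Our starting point is the hypergraph with edges $(x,x+a,xa)$, introduced by Gishboliner and Shapira \cite{GS}. They proved that it has no $3 \times 3$ grid by combining the equations of a supposed grid so that everything cancels except for a product of differences. Their idea has since been developed in \cite{KSW,Pohoata}, again in order to avoid grids. We observe that a cancellation of the same kind excludes non-degenerate cuboctahedra. We then show that if a quasirandom partial Latin square of density $\rho$ has this property, then it can be turned into a Latin square which saves $\rho^8n^4$ cuboctahedra over a random one.

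Section \ref{sec:construction} gives the algebraic construction and derives Theorem \ref{thm:main} from the last statement, which is proved in Section \ref{sec:filling}. Section \ref{sec:remarks} lists some questions that remain.

\section{The Construction}\label{sec:construction}

\begin{construction}\label{construction}
Let $\F$ be a finite field, let $s \geq 2$, and let $\Gamma$ be a subgroup of $\F^*$ whose order is coprime to $s(s-1)$. Define
$$
S(\Gamma,s) := \{(x,\,y,\,xy-x^s) : x \in \Gamma,\ y \in \F\}.
$$
\end{construction}

For $s=2$ and $y=x+a$ these are the triples used in \cite{GS}. The set $S(\Gamma,s)$ is usually not a partial Latin square, since a column and a symbol need not determine the row, so we will pass to subsets.

\begin{lemma}\label{lem:free}
A partial Latin square contained in $S(\Gamma,s)$ has no non-degenerate cuboctahedron.
\end{lemma}

\begin{proof}
Suppose it has one. Write $x_1,x_2,y_1,y_2$ for the rows and columns of the first subarray, and $x'_1,x'_2,y'_1,y'_2$ for those of the second. Distinct triples agree in at most one coordinate, so $x_1 \neq x_2$, $y_1 \neq y_2$ and $x_1 \neq x'_1$. Comparing symbols gives\footnote{One can also read \eqref{eq:cube} as saying that the point $(y_j,y'_j)$ lies on a line determined by $(x_i,x'_i)$. For $s=2$, this point of view underlies Bourgain's proof \cite{Bourgain} that $x^2+xy$ is an expanding map.}
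\begin{equation}\label{eq:cube}
x_iy_j-x_i^s = x'_iy'_j-(x'_i)^s \qquad (i,j \in \{1,2\}).
\end{equation}
Subtracting the case $j=2$ from the case $j=1$, we get $x_i(y_1-y_2)=x'_i(y'_1-y'_2)$. Hence $x'_1=\lambda x_1$ and $x'_2=\lambda x_2$ for a single $\lambda \in \Gamma \setminus \{1\}$, and \eqref{eq:cube} with $j=1$ becomes
$$
x_i(y_1-\lambda y'_1) = (1-\lambda^s)x_i^s \qquad (i=1,2).
$$
Multiply the first of these equations by $x_2$ and the second by $x_1$, and subtract. The left-hand sides cancel, leaving
$$
0 = x_1x_2\,(1-\lambda^s)\left(x_1^{s-1}-x_2^{s-1}\right).
$$
The maps $x \mapsto x^s$ and $x \mapsto x^{s-1}$ are injective on $\Gamma$, so no factor vanishes. This is a contradiction.
\end{proof}

The {\em shadows} of a partial Latin square are the three $n \times n$ zero-one matrices that record which pairs in $X \times Y$, $X \times Z$ and $Y \times Z$ lie in a triple. Let $J$ denote the all-ones matrix. We say that $P$ is {\em $\rho$-quasirandom} if each of its shadows $G$ satisfies $\|G-\rho J\|_{\mathrm{op}}=o(n)$. Here $P$ runs over a sequence of partial Latin squares whose orders $n$ tend to infinity, and asymptotic notation refers to this sequence.

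\begin{lemma}\label{lem:complete}
For every $\rho \in (0,1)$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $P$ be a $\rho$-quasirandom partial Latin square of order $n$ with no non-degenerate cuboctahedron, and let $N=(1+\delta+o(1))n$ be an integer. Then $c(N) \leq (4-\rho^8+\varepsilon)N^4$ once $n$ is large enough.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the bound that holds for all orders. Let $p \equiv 3 \pmod 4$ be a prime, let $\chi$ be the quadratic character of $\F_p$, and let $Q$ and $\overline{Q}$ be the sets of non-zero squares and of non-squares. Following \cite{GS}, we take $x$ from $Q$ and $a$ from $\overline{Q}$. We also restrict the columns, setting
$$
P := \{(x,x+a,xa) : x \in Q,\ a \in \overline{Q},\ x+a \in Q\} \subseteq Q \times Q \times \overline{Q}.
$$
The sum and the product determine $\{x,a\}$, and $x$ is the square among the two. So $P$ is a partial Latin square of order $n=(p-1)/2$. As $n$ is odd and $P \subseteq S(Q,2)$, Lemma \ref{lem:free} applies to $P$.

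The three shadows of $P$ are given by the conditions
$$
\chi(y-x)=-1, \qquad \chi(x^2+z)=1, \qquad \chi(y^2-4z)=1.
$$
Squaring is injective on $Q$. So for each shadow $G$, the matrix $2G-J$ agrees with a submatrix of $\pm(\chi(u+v))_{u,v \in \F_p}$ in all but at most one entry of each row and column. The product of the latter matrix with its transpose is $pI-J$, so its operator norm is $\sqrt p$. Hence $P$ is $\frac12$-quasirandom. Given $\varepsilon>0$, take $\delta$ from Lemma \ref{lem:complete}. By the prime number theorem for arithmetic progressions, for each large $N$ we can choose $p$ so that $N=(1+\delta+o(1))n$. Thus $c(N) \leq (4-2^{-8}+\varepsilon)N^4$ for all large $N$.

For the second bound it is enough to find $\frac57$-quasirandom examples for infinitely many $n$. Let $q=2^d$ with $d$ a large prime, and put $n=q-1$. The order of $2$ modulo any prime factor of $n$ is $d$, so all these factors exceed $d$. In particular $n$ is coprime to $6 \cdot 7$.

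For $z \in \F_q^*$, let $\nu(z)$ be the number of $\tau \in \F_q$ with $\tau^7+\tau=z$. These are the non-zero roots of the additive polynomial $\xi^8+\xi^2+z\xi$, so $\nu(z) \in \{0,1,3,7\}$. For each $z$ with $\nu(z)>0$, choose one such $\tau$ uniformly and independently, and let $W$ be the set of chosen elements. Define
$$
P := \left\{\left(\lambda\tau,\ \lambda^6,\ \lambda^7(\tau^7+\tau)\right) : \lambda \in \F_q^*,\ \tau \in W\right\} \subseteq (\F_q^*)^3.
$$
Then $P \subseteq S(\F_q^*,7)$. A column and a symbol determine $\lambda$ and $\tau^7+\tau$, hence also $\tau$. So $P$ is a partial Latin square of order $n$ to which Lemma \ref{lem:free} applies. Its shadows consist of the pairs for which, respectively,
$$
x^6/y = \tau^6, \qquad z/x^7 = 1+\tau^{-6}, \qquad z^6/y^7 = \tau^6(\tau^6+1)^6
$$
for some $\tau \in W$. Each right-hand side is injective on $W$ and has the form $g(\tau^6)$ for a fixed non-constant rational function $g$. After permuting rows and columns, each shadow is therefore a circulant matrix over $\F_q^*$, with eigenvalues $\sum_{\tau \in W}\psi(g(\tau^6))$, where $\psi$ runs over the characters of $\F_q^*$. We must show that this sum is $(\frac57+o(1))q$ for the trivial character and $o(q)$ for all others. By Hoeffding's inequality, with high probability all $3n$ sums are within $q^{2/3}$ of their expectations, so it suffices to estimate the expectations.

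An element $\tau \notin \{0,1\}$ lies in $W$ with probability $1/\nu$, where $\nu=\nu(\tau^7+\tau)$. For $\nu \in \{1,3,7\}$,
$$
\frac1\nu = 1-\frac{\nu-1}{3}+\frac{(\nu-1)(\nu-3)}{21}.
$$
Let $V_j$ be the set of $\F_2$-independent tuples $(\tau_1,\dots,\tau_j)$ on which $\tau^7+\tau$ takes a single non-zero value. Then $\tau$ is the first entry of $\nu-1$ elements of $V_2$ and of $(\nu-1)(\nu-3)$ elements of $V_3$. So the expectation equals
\begin{equation}\label{eq:sums}
\Sigma_1-\frac{\Sigma_2}{3}+\frac{\Sigma_3}{21}, \qquad \text{where } \Sigma_j := \sum_{(\tau_1,\dots,\tau_j) \in V_j}\psi(g(\tau_1^6)).
\end{equation}

We use Weil's bounds in the following form (see \cite{Perelmuter}). Let $C$ be a smooth plane projective curve over $\F_q$ and let $h$ be a non-constant rational function on $C$, both of bounded degree. Then $C$ has $q+O(\sqrt q)$ rational points. If the order of $\psi$ exceeds the degree of $h$, then the sum of $\psi \circ h$ over the rational points other than the zeros and poles of $h$ is $O(\sqrt q)$.

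We claim that each $V_j$ is in bijection with all but $O(1)$ of the rational points of such a curve, in such a way that $\tau_1^6$ is a rational function of bounded degree. This function is then non-constant, as each $\tau_1$ is the first entry of at most $24$ tuples. For $j=1$ the curve is a line. For $j=2$ it is again a line: writing $\tau_2=r\tau_1$ with $r \notin \{0,1\}$, the defining condition reads $\tau_1^6=(r+1)/(r^7+1)$, and this has exactly one solution $\tau_1$ for each $r$.

For $j=3$, let $u,v,w$ be independent over $\F_2$. The monic polynomial whose roots form their span is $\xi^8+\alpha\xi^4+\beta\xi^2+\gamma\xi$, where $\alpha,\beta,\gamma$ are forms in $u,v,w$ of degrees $4,6,7$, and\footnote{The polynomial of the span of $u,v$ is $M(\xi)=\xi^4+(u^2+uv+v^2)\xi^2+uv(u+v)\xi$, and that of the span of $u,v,w$ is $M(\xi)^2+M(w)M(\xi)$. The curve $\alpha=0$ is the well-known model of the Klein quartic in characteristic $2$.}
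$$
\alpha = u^4+v^4+w^4+u^2v^2+u^2w^2+v^2w^2+uvw(u+v+w).
$$
The partial derivatives of $\alpha$ are $vw(v+w)$, $uw(u+w)$ and $uv(u+v)$. They vanish together only at the seven projective points defined over $\F_2$, where $\alpha \neq 0$. So the curve $\alpha=0$ is smooth, and all but $O(1)$ of its rational points have independent coordinates. Now $(\mu u,\mu v,\mu w) \in V_3$ if and only if $\alpha=0$ and $\mu^6\beta=1$. When $\alpha=0$ we have $\beta \neq 0$, because $\xi^8+\gamma\xi$ has at most two roots in $\F_q$. Hence each rational point with independent coordinates gives exactly one element of $V_3$, and for this element $\tau_1^6=u^6/\beta$. This proves the claim.

Every non-trivial $\psi$ has order greater than $d$, so for these characters \eqref{eq:sums} is $O(\sqrt q)$. For the trivial character it is $(1-\frac13+\frac1{21})q+O(\sqrt q)=\frac57q+O(\sqrt q)$. Thus $P$ is $\frac57$-quasirandom for a suitable choice of $W$, and Lemma \ref{lem:complete} gives the second bound.
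\end{proof}

\section{Filling The Remaining Cells}\label{sec:filling}

We prove Lemma \ref{lem:complete} in two stages. First we fill almost all the empty cells at random, keeping an asymptotically sharp upper bound on the number of cuboctahedra. Then we add a thin border in order to obtain a Latin square. A cruder count suffices for the border, thanks to a triangle inequality.

For $f : X \times Y \times Z \to \mathbb{R}$, put
$$
\cub(f) := \sum \ \prod_{i,j,k \in \{1,2\}} f(x_{ik},y_{jk},z_{ij}), \qquad \|f\| := \cub(f)^{1/8},
$$
where the sum is over all choices of the twelve variables. We identify sets with their indicator functions. Permuting the roles of $X,Y,Z$ amounts to permuting $i,j,k$, so it does not change $\cub(f)$. Part (c) of the next lemma is a standard argument; see \cite{CL} for a general framework.

\begin{lemma}\label{lem:basic}
Let $P$ be a partial Latin square of order $n$, and let $f,f' : X \times Y \times Z \to \mathbb{R}$.
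\begin{enumerate}
\item[(a)] $\cub(P) \leq |P|^2n$.
\item[(b)] $P$ has at most $|P|(3n^2+4n)$ degenerate cuboctahedra.
\item[(c)] $\cub(f) \geq 0$ and $\|f+f'\| \leq \|f\|+\|f'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The triples $e_{111},e_{222}$ and the row $x_{21}$ determine, in turn, $y_{21},z_{12},z_{21},y_{12}$ and $x_{12}$.

(b) Suppose that $e_u=e_v$ for distinct $u,v \in \{1,2\}^3$. If $u,v$ differ in all three places, then (a) shows that this triple and one more vertex determine the cuboctahedron. This case contributes at most $4|P|n$. If they differ in two places, then the triple indexed by a common neighbour of $u$ and $v$ agrees with $e_u$ in two coordinates, and so equals it. We may therefore assume that $u,v$ differ in one place. If this place is $k$, then the two subarrays coincide, and are determined by one triple and two more vertices. By symmetry, the three places together contribute at most $3|P|n^2$.

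(c) Consider the more general sum $\Lambda$ in which each $(i,j,k)$ has its own function $f_{ijk}$. For fixed $(z_{ij})$, the sum over the other variables is a product of two factors, one for each $k$. This shows that $\cub(f) \geq 0$. By the Cauchy--Schwarz inequality it also shows that $\Lambda^2 \leq \Lambda_1\Lambda_2$, where $\Lambda_k$ uses $f_{ijk}$ in both positions $(i,j,1)$ and $(i,j,2)$. Doing the same for $j$ and $i$ gives $|\Lambda| \leq \prod\|f_{ijk}\|$. Now expand $\cub(f+f')$ into $2^8$ sums of this kind.
\end{proof}

For the first stage we need the theorem of Pippenger and Spencer \cite{PS}, in the following form (see \cite{Kahn}): the edges of a linear $3$-uniform hypergraph of maximum degree at most $D$ can be split into $(1+o(1))D$ matchings, where $o(1) \to 0$ as $D \to \infty$. The device of applying such a theorem separately to many random pieces is taken from Ehard, Glock and Joos \cite{EGJ}.

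\begin{lemma}\label{lem:nibble}
Let $\rho \in (0,1)$, and let $P$ be a $\rho$-quasirandom partial Latin square of order $n$ with no non-degenerate cuboctahedron. Then there is a partial Latin square $P' \supseteq P$ of order $n$ with $|P'|=(1-o(1))n^2$ and $\cub(P') \leq (4-\rho^8+o(1))n^4$.
\end{lemma}

\begin{proof}
Put $\sigma=1-\rho$. If $G,G'$ are shadows of $P$ or their transposes, then we have $GG'-\rho^2nJ=(G-\rho J)G'+\rho J(G'-\rho J)$. So in the Frobenius norm,
\begin{equation}\label{eq:codegree}
\|GG'-\rho^2nJ\|_F = o(n^2).
\end{equation}
The same holds for the complements of the shadows, with $\sigma$ in place of $\rho$.

Call a pair of vertices from different parts {\em free} if it lies in no triple of $P$, and let $H$ be the set of triples whose three pairs are free. By \eqref{eq:codegree} for the complements, $|H|=(\sigma^3+o(1))n^3$, and there is $\Delta=(\sigma^2+o(1))n$ such that all but $o(n^2)$ free pairs lie in at most $\Delta$ triples of $H$. Discard the $o(n^3)$ triples that contain an exceptional pair. We view the remaining triples as the edges of a linear $3$-uniform hypergraph $\mathcal{H}$ whose vertices are the free pairs. If $R$ is a matching in $\mathcal{H}$, then $P \cup R$ is a partial Latin square.

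We choose $R$ at random as follows. Let $D=\lceil\log^2n\rceil$ and $K=D^9$. Assign each vertex of $\mathcal{H}$ to one of $K$ pieces, uniformly and independently. Retain each edge that lies inside a piece with probability $K^2D/\Delta$, independently. Thus each edge of $\mathcal{H}$ is retained with probability $D/\Delta$. As $\mathcal{H}$ is linear, the number of retained edges at a vertex is binomial with mean at most $D$. By Chernoff's inequality, with probability $1-n^{-\omega(1)}$ all these numbers are at most $(1+D^{-1/5})D$. If this fails, put $R=\emptyset$. Otherwise, split the retained edges of each piece into $D'$ possibly empty matchings, where $D \leq D'=(1+o(1))D$. Pick one of them uniformly, independently for each piece, and let $R$ be their union. Then
$$
\E|R| = (1-o(1))\,e(\mathcal{H})/\Delta = (\sigma-o(1))n^2.
$$
Since $|R| \leq n^2-|P|=(\sigma+o(1))n^2$ always holds, we have $|P \cup R|=(1-o(1))n^2$ with probability $1-o(1)$.

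Let $F$ be a set of $r \leq 8$ edges of $\mathcal{H}$. If two of them intersect, then $F \not\subseteq R$. Otherwise they are all retained with probability $(D/\Delta)^r$. Given this, they lie in distinct pieces except with probability at most $28/K$. Hence
$$
\mathbb{P}[F \subseteq R] \leq (D/\Delta)^r\left(D^{-r}+28/K\right) = (1+o(1))\Delta^{-r}.
$$
Let $w=P+\Delta^{-1}H$. It follows that the expected number of non-degenerate cuboctahedra in $P \cup R$ is at most $1+o(1)$ times the sum of those terms of $\cub(w)$ whose eight triples are distinct. The other terms add up to at least $\cub(P)$, because all cuboctahedra of $P$ are degenerate. We will show that
\begin{equation}\label{eq:gain}
\cub(w) = \cub(P)+(1-\rho^8+o(1))n^4.
\end{equation}
Granting this, some outcome has $|P \cup R|=(1-o(1))n^2$ and at most $(1-\rho^8+o(1))n^4$ non-degenerate cuboctahedra. Lemma \ref{lem:basic}(b) then completes the proof.

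Note that $\cub(P)=O(n^4)$ by Lemma \ref{lem:basic}(b). So to prove \eqref{eq:gain} we may ignore additive errors of $o(n^{1/2})$ in $\|w\|$. The function $H$ is the product of the complements of the three shadows. Replacing these by $\sigma$ one at a time, we see that
$$
\sum_{x,y,z}\left(H(x,y,z)-\sigma^3\right)\phi_1(x)\phi_2(y)\phi_3(z) = o(n^3),
$$
uniformly over all functions $\phi_i$ with values in $[-1,1]$. Each of the seven other triples of a cuboctahedron involves at most one of the three variables of $e_{111}$. Fixing the remaining nine variables, we deduce that $\cub(H-\sigma^3)=o(n^{12})$, and hence that $\|\Delta^{-1}H-\sigma/n\|=o(n^{1/2})$. By Lemma \ref{lem:basic}(c), we may replace $w$ with $f:=P+\sigma/n$.

Define the $n^2 \times n^2$ matrix
$$
A_f\big((x,x'),(y,y')\big) := \sum_z f(x,y,z)f(x',y',z),
$$
and define $A_P$ likewise. Then $\cub(f)=\|A_f\|_4^4$ and $\cub(P)=\|A_P\|_4^4$, where $\|A\|_4:=(\operatorname{tr}(AA^{T})^2)^{1/4}$ is the Schatten $4$-norm. If $G$ is the shadow on $X \times Y$, then
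$$
A_f = A_P+\frac{\sigma}{n}(G \otimes J+J \otimes G)+\frac{\sigma^2}{n}\,J \otimes J.
$$
We have $\|J\|_4=n$ and $\|G-\rho J\|_4^2 \leq \|G-\rho J\|_{\mathrm{op}}\|G-\rho J\|_F=o(n^2)$. So replacing $G$ by $\rho J$ causes an error of $o(n)$ in the Schatten norm. Let $\mathbf{u}$ be the unit vector whose $n^2$ entries all equal $1/n$, and let $\Pi=\mathbf{u}\mathbf{u}^T=(J \otimes J)/n^2$. As $2\sigma\rho+\sigma^2=1-\rho^2$, we obtain
\begin{equation}\label{eq:Af}
\|A_f-A_P-(1-\rho^2)n\Pi\|_4 = o(n).
\end{equation}

The sum of row $(x,x')$ of $A_P$ is the number of symbols that appear in both $x$ and $x'$, and similarly for columns. So by \eqref{eq:codegree}, the vectors $A_P\mathbf{u}-\rho^2n\mathbf{u}$ and $A_P^T\mathbf{u}-\rho^2n\mathbf{u}$ have length $o(n)$. With $B:=(I-\Pi)A_P(I-\Pi)$, the matrix
$$
A_P-B-\rho^2n\Pi = \mathbf{u}\left(A_P^T\mathbf{u}-\rho^2n\mathbf{u}\right)^T+(I-\Pi)\left(A_P\mathbf{u}-\rho^2n\mathbf{u}\right)\mathbf{u}^T
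$$
therefore has Schatten norm $o(n)$. By \eqref{eq:Af}, so does $A_f-B-n\Pi$. Since $B\Pi=\Pi B=0$, we have $\|B+\theta\Pi\|_4^4=\|B\|_4^4+\theta^4$ for every real $\theta$. Consequently
$$
\cub(P) = \|B\|_4^4+(\rho^8+o(1))n^4 \qquad \text{and} \qquad \cub(f) = \|B\|_4^4+(1+o(1))n^4,
$$
which gives \eqref{eq:gain}.
\end{proof}

We turn to the second stage. A proper $t$-edge-colouring of a bipartite graph can be viewed as a partial Latin square, with one triple (endpoint, endpoint, colour) for each edge. The next lemma adapts the method used for upper tails in \cite{KSSS}, which combines a comparison of permanents from \cite{MW} with a high-moment argument from \cite{HMS}. We need two classical bounds. A $d$-regular bipartite graph with parts of size $N$ has at least $d^NN!/N^N \geq (d/\ee)^N$ perfect matchings \cite{Egorychev,Falikman}. A bipartite graph with parts of size $N$ and maximum degree at most $d$ has at most $(d!)^{N/d}$ perfect matchings \cite{Bregman}.

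\begin{lemma}\label{lem:factor}
There is an absolute constant $C$ such that the following holds for all large $N$ and all $t \geq \log^4N$. Every $t$-regular bipartite graph $G$ with parts of size $N$ has a proper $t$-edge-colouring $F$ with $\cub(F) \leq CtN^3$.
\end{lemma}

\begin{proof}
Let $F$ be a uniformly random proper colouring of $G$ with colours in $[t]$, so that $F \subseteq \Omega:=E(G) \times [t]$. Choosing the colour classes one after another, we see that there are at least $\prod_{d=1}^t(d/\ee)^N$ such colourings.

Now fix $S \subseteq \Omega$, and let $s_t \geq \dots \geq s_1$ be the numbers of triples of $S$ in the various colours. We count the colourings that contain $S$ by choosing the colour classes in this order. When the uncoloured graph is $d$-regular, $s_d$ edges of the next class are prescribed, so there are at most $(d!)^{(N-s_d)/d}$ choices for this class. Using $(d/\ee)^d \leq d! \leq \ee d\,(d/\ee)^d$, we get
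$$
\mathbb{P}[S \subseteq F] \leq \prod_{d=1}^t(\ee d)^{N/d}\,(\ee/d)^{s_d}.
$$
By Chebyshev's sum inequality, $\prod_d d^{s_d} \geq (t!)^{|S|/t} \geq (t/\ee)^{|S|}$. So, with $\ell=\lceil N\log^2N\rceil$ and $\theta=\ee^2/t$,
\begin{equation}\label{eq:spread}
\mathbb{P}[S \subseteq F] \leq \ee^{O(\ell)}\theta^{|S|}.
\end{equation}

Let $U$ be the number of non-degenerate cuboctahedra in $F$. By \eqref{eq:spread},
$$
\E[U^\ell] \leq \ee^{O(\ell)}\sum\theta^{|T_1 \cup \dots \cup T_\ell|},
$$
where the sum is over all sequences $T_1,\dots,T_\ell$ of non-degenerate cuboctahedra in $\Omega$ whose union is a partial Latin square. Fix $T_1,\dots,T_{i-1}$ and let $S$ be their union, so that $|S| \leq 8\ell$. By Lemma \ref{lem:basic}(a), $\cub(S) \leq 64\ell^2N$. A cuboctahedron in $\Omega$ consists of four colours and two closed walks of length $4$ in $G$ that start in the first part, so $\cub(\Omega) \leq t^4(Nt^3)^2$. By Lemma \ref{lem:basic}(c),
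$$
\sum_{T_i}\theta^{|T_i \setminus S|} \leq \cub(S+\theta\Omega) \leq (\|S\|+\theta\|\Omega\|)^8 = O(\ell^2N+N^2t^2) = O(tN^3).
$$
Applying this for $i=\ell,\dots,1$ gives $\E[U] \leq \E[U^\ell]^{1/\ell}=O(tN^3)$. By Lemma \ref{lem:basic}(b), the number of degenerate cuboctahedra is also $O(tN^3)$.
\end{proof}

It remains to add the border. We follow the usual proof of Ryser's embedding theorem \cite{Ryser}, with Lemma \ref{lem:factor} in place of K\"onig's theorem.

\begin{proof}[Proof of Lemma \ref{lem:complete}]
Let $\delta \in (0,1/2)$ be small, and take $P'$ from Lemma \ref{lem:nibble}. All but $o(n)$ vertices lie in $(1-o(1))n$ triples of $P'$. Delete the exceptional vertices, and $o(n)$ others, so that the three parts have a common size $m=(1-o(1))n$. Put $t=N-m=(\delta+o(1))m$. Next delete each triple independently with probability $\delta-\delta^2/2$. By Chernoff's inequality, we obtain a partial Latin square $P_0 \subseteq P'$ of order $m$ in which every vertex lies in
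\begin{equation}\label{eq:degree}
m-t+(\delta^2/2+o(1))m
\end{equation}
triples. We extend $P_0$ to a Latin square of order $N$ in three steps.

{\em New symbols.} Let $G_1$ be the bipartite graph of empty cells of $P_0$. By \eqref{eq:degree}, its degrees are smaller than $t$, and $r:=tm-e(G_1)$ satisfies $0<r \leq t^2$. We enlarge $G_1$ to a $t$-regular bipartite graph with parts of size $N$, without adding edges between old vertices.\footnote{Add $t$ vertices to each side. Bring the old vertices up to degree $t$ by joining them to the new vertices of the other side, taken in cyclic order. The $j$th new vertices of the two sides now have the same degree, which is $k$ or $k-1$ for $k=\lceil r/t\rceil \in [t]$. Between the new vertices add a $(t-k)$-regular graph that never joins two with the same index. Finally, join the two $j$th vertices whenever they have degree $t-1$.} Colour this graph using Lemma \ref{lem:factor}, and fill each empty cell with its colour, regarded as a new symbol. Each colour class is a perfect matching, and at most $t$ of its edges join an old row to a new vertex. So we now have a full $m \times m$ array in which each of the $N$ symbols, old or new, occurs at least $m-t$ times.

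{\em New columns.} Let $G_2$ join each of the $m$ rows to the $t$ symbols missing from it. Each symbol has degree at most $t$. Add $t$ vertices to the side of the rows, and bring each symbol up to degree $t$ by joining it to these vertices in cyclic order. This adds $t^2$ edges, so the resulting graph is $t$-regular. Colour it using Lemma \ref{lem:factor}. For each edge $xz$ of $G_2$, write $z$ in row $x$, in the new column named by the colour of $xz$. The result is an $m \times N$ Latin rectangle.

{\em New rows.} Let $G_3$ join each of the $N$ columns to the $t$ symbols missing from it. This graph is $t$-regular. Colour it using Lemma \ref{lem:factor}, and use the colour classes as the last $t$ rows.

We have obtained a Latin square $L$ of order $N$. Up to permuting the coordinates, the triples added in each step form a subset of a colouring supplied by Lemma \ref{lem:factor}. By Lemma \ref{lem:basic}(c),
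$$
\|L\| \leq \|P'\|+3(CtN^3)^{1/8} \leq \left((4-\rho^8)^{1/8}+3(C\delta)^{1/8}+o(1)\right)N^{1/2}.
$$
If $\delta$ is small enough in terms of $\varepsilon$, this gives $\cub(L) \leq (4-\rho^8+\varepsilon)N^4$ for large $n$.
\end{proof}

\section{Concluding Remarks And Open Problems}\label{sec:remarks}

\begin{itemize}
\item Kwan, Sah, Sawhney and Simkin \cite{KSSS} also ask for the asymptotic value of $c(n)$, and this we do not determine. We now know that $3 \leq \liminf c(n)/n^4<3.933$, but not whether the first inequality is strict. By Lemma \ref{lem:complete}, equality would follow from $\rho$-quasirandom partial Latin squares without non-degenerate cuboctahedra, for $\rho$ arbitrarily close to $1$. A natural attempt is to take $s$ in Construction \ref{construction} to be the order of a large subfield of $\F$. Then $x \mapsto xy-x^s$ is a bijection for all but a $1/(s-1)$ fraction of the columns $y$. However, $s-1$ now divides $|\F^*|$, so the proof of Lemma \ref{lem:free} breaks down for $\Gamma=\F^*$.

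\item Conlon and Tyomkyn \cite{CT} asked whether $K_n$ has a proper edge-colouring with $O(n)$ colours and no two vertex-disjoint colour-isomorphic $4$-cycles. Lemma \ref{lem:free} gives such a colouring of a dense bipartite graph, provided that only isomorphisms which preserve the two sides are forbidden. It says nothing about isomorphisms which exchange the sides, and we do not know how to handle these.
\end{itemize}

\end{document}
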